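\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\def\fS{{\mathfrak S}}
\def\bZ{{\mathbb Z}}
\def\bF{{\mathbb F}}
\def\bfq{{\mathbb F}_q}
\def\whn{{\widehat N}}
\def\proj{\mathrm{(proj)}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\title[Endotrivial modules in type $A$: a short proof]
{Endotrivial modules for linear groups in nondefining characteristic:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ lie between $\SL(n,q)$ and $\GL(n,q)$, and let $Z$ be central
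in $G$. A theorem of Carlson, Mazza and Nakano asserts that, in
characteristic $p$ prime to $q$ and outside some cases of small rank,
the group of endotrivial modules of $G/Z$ is generated by $\Omega(k)$
and the modules of dimension one. We give a short proof that works in
the normalizer of one torus and treats all $G$ and $Z$ together. The
statement needs two corrections, one for $n=p\geq5$ and one for
$\SL(4,2)$ in characteristic $3$. We compute the group in these cases
as well.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of prime characteristic $p$.
The endotrivial modules of a finite group $\Gamma$ are the invertible
objects of the stable category of $k\Gamma$-modules, and their classes
form an abelian group $T(\Gamma)$. Dade \cite{D} computed this group
for abelian $p$-groups, and Carlson and Th\'evenaz \cite{CT04,CT05}
completed the computation for all $p$-groups. Carlson, Mazza and Nakano
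went on to study groups of Lie type in the defining characteristic
\cite{CMN06}, symmetric and alternating groups \cite{CMN09}, and linear
groups in nondefining characteristic \cite{CMN14,CMN16}.

The purpose of this paper is to give a simpler proof of the main result
of the last of these papers, \cite[Theorem~1.1]{CMN16}. We keep its
hypotheses. Its conclusion is false in the two situations (i) and (ii)
below, and there we prove the correct formula instead. Let $X(\Gamma)$
denote the group of one-dimensional $k\Gamma$-modules.

\begin{thm}\label{thm:main}
Let $q$ be a prime power prime to $p$, of multiplicative order $e$
modulo $p$. Let $\SL(n,q)\subseteq G\subseteq\GL(n,q)$ and
$Z\subseteq Z(G)$, and write $Z(G)_p$ for the Sylow $p$-subgroup of
$Z(G)$. Suppose that
\begin{itemize}
\item[(a)] $n\geq2e$;
\item[(b)] $Z(G)_p\not\subseteq Z$ if $e=1$, $n=2$ and $p\geq3$;
\item[(c)] $Z(G)_p\not\subseteq Z$ if $e=1$ and $n=p=3$;
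\item[(d)] $n\geq4$ if $p=2$.
\end{itemize}
Then
\[
T(G/Z)\ \cong\ \bZ\oplus X(G/Z),
\]
with $\bZ$ generated by the class of $\Omega(k)$, except in the
following two situations.
\begin{itemize}
\item[(i)] If $e=1$, $n=p\geq5$ and $Z(G)_p\subseteq Z$, then
$T(G/Z)\cong\bZ^{c}\oplus X(G/Z)$, where $c=p+1$ if $p$ divides
$|\GL(n,q):G|$, and $c=3$ otherwise.
\item[(ii)] If $(n,q,p)=(4,2,3)$, then $X(G/Z)$ is trivial and
$T(G/Z)\cong\bZ\oplus\bZ/2\bZ$.
\end{itemize}
\end{thm}

Neither exception is a new phenomenon. The torsion free ranks for
$\PGL(p,q)$ and $\PSL(p,q)$ were determined by Carlson, Grodal, Mazza
and Nakano \cite[Theorem~A and Section~5]{CGMN}, and
$\SL(4,2)\cong A_8$ is among the groups treated in \cite{CMN09}.
Condition (c) is followed in \cite{CMN16} by a parenthetical
reformulation that is not equivalent to it (take $G=\SL(3,q)$ and
$Z=1$). We use the condition itself, as does the proof given there.

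The proof in \cite{CMN16} starts with $\SL(n,q)$ and divides into cases
according to the $p$-adic expansion of $\lfloor n/e\rfloor$. It relies
on \cite{CMN14}, which uses Young modules and Balmer's weak
homomorphisms \cite{Bal}, for abelian Sylow subgroups and for the
reduction to the case that $e$ divides $n$. One case needs the method
of \cite{CT15}, and further arguments lead from $\SL(n,q)$ to $G/Z$.
Grodal \cite{Gro} later recovered the torsion part for $\GL(n,q)$ of
$p$-rank at least three, by combining his homotopical description of
that part with theorems of Quillen \cite{Q} and Das \cite{Das} on the
simple connectivity of the $p$-subgroup complex. The treatment of the
torsion free part in \cite{CGMN} uses theorems of Glauberman--Mazza and
MacWilliams on $p$-groups.

None of these tools is needed here. A module that is stably trivial on
a Sylow subgroup is determined by a linear character of the normalizer
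of a torus. We show that this character factors through the determinant,
by writing each element of determinant one as a product of elements of
perfect subgroups that centralize nonscalar $p$-elements. The argument
has no induction, no reduction to $\SL(n,q)$, and no distinction
between abelian and nonabelian Sylow subgroups. Outside situation (i),
the only results we quote beyond textbook facts are the two theorems on
$p$-groups in Theorem~\ref{thm:pgroups}, on which the earlier
computations of $T(G/Z)$ also rest. Several individual steps have
precedents, which are credited where they occur.

Section~\ref{sec:endo} contains preliminaries, Section~\ref{sec:method}
the method, and Section~\ref{sec:groups} the group theory. The central
argument is in Section~\ref{sec:kernel}, and the general case of the
theorem follows in Section~\ref{sec:proof}. Sections~\ref{sec:np}
and~\ref{sec:a8} deal with (i) and (ii).

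\section{Endotrivial Modules}\label{sec:endo}

In this section and the next, $\Gamma$ is a finite group with a
nontrivial Sylow $p$-subgroup $P$. Modules are finite dimensional.
A $k\Gamma$-module $M$ is \emph{endotrivial} if
$M^*\otimes M\cong k\oplus\proj$, a property that can be tested on
$P$. We write $[M]\in T(\Gamma)$ for its stable isomorphism class. Let
$K(\Gamma)$ be the kernel of the restriction $T(\Gamma)\to T(P)$. It
contains $X(\Gamma)$, and it consists of the classes of the modules with
\emph{trivial Sylow restriction}, that is, with
$M_{\downarrow P}\cong k\oplus\proj$. Elementary abelian subgroups are
always understood to be $p$-subgroups.

\begin{thm}\label{thm:pgroups}
\begin{itemize}
\item[(a)] \textup{(Dade \cite{D})} If $E$ is a noncyclic elementary
abelian $p$-group, then $T(E)$ is infinite cyclic, generated by
$[\Omega(k)]$.
\item[(b)] \textup{(Carlson--Th\'evenaz \cite{CT05})} If the $p$-group
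$P$ is not cyclic, generalized quaternion or semi-dihedral, then the
restriction $T(P)\to\prod_E T(E)$ is injective, where $E$ runs over the
elementary abelian subgroups of $P$ of rank $2$.
\end{itemize}
\end{thm}

The following consequence is standard
(cf.\ \cite[Section~3]{CMN06}).

\begin{lemma}\label{lem:free}
Suppose that the $p$-rank of $\Gamma$ is at least $2$, and at least $3$
if $p=2$. Suppose also that either
\begin{itemize}
\item[(1)] some abelian subgroup of $\Gamma$ contains a conjugate of
every elementary abelian subgroup, or
\item[(2)] every maximal elementary abelian subgroup has rank at least
$3$.
\end{itemize}
Then $T(\Gamma)=\bZ\oplus K(\Gamma)$, with $\bZ$ generated by
$[\Omega(k)]$.
\end{lemma}

\begin{proof}
Let $M$ be endotrivial. For each noncyclic elementary abelian subgroup
$E$ there is a unique integer $t(E)$ with
$[M_{\downarrow E}]=t(E)[\Omega(k)]$. It is unchanged by conjugation and
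by passage to noncyclic subgroups. Hence $t$ is constant in case (1).

In case (2), $P$ has a normal elementary abelian subgroup $U$ of rank
$2$, as does every $p$-group of rank at least $3$
\cite[Theorem~5.4.10]{Gor}. If $E\subseteq P$ has rank at least $3$,
then $C=C_E(U)$ has index at most $p$ in $E$, and so
$t(E)=t(C)=t(CU)=t(U)$. Again $t$ is constant.

By the assumption on the rank, Theorem~\ref{thm:pgroups}(b) applies to
$P$ and gives $[M]-t[\Omega(k)]\in K(\Gamma)$. No nonzero multiple of
$[\Omega(k)]$ lies in $K(\Gamma)$, by Theorem~\ref{thm:pgroups}(a).
\end{proof}

\section{The Main Method}\label{sec:method}

We compare the linear characters that a module determines on
overlapping subgroups. This idea comes from \cite{Bal,CMN14,CT15}, and
the next lemma is a variant of \cite[Theorem~3.1]{CMN16}.

\begin{lemma}\label{lem:method}
Let $M$ be a $k\Gamma$-module with trivial Sylow restriction, and let
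$H$ be a subgroup of $\Gamma$ with $O_p(H)\neq1$.
\begin{itemize}
\item[(a)] $M_{\downarrow H}\cong\chi_H\oplus\proj$ for a unique
homomorphism $\chi_H:H\to k^\times$.
\item[(b)] If a perfect subgroup $L$ of $\Gamma$ centralizes a
nontrivial $p$-element of $H$, then $\chi_H$ is trivial on $H\cap L$.
\item[(c)] If $N_\Gamma(P)\subseteq H$, then $\chi_H$ determines $[M]$.
If moreover $\chi_H$ extends to $\Gamma$, then $[M]\in X(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Q$ be a Sylow $p$-subgroup of $H$. Since
$M_{\downarrow Q}\cong k\oplus\proj$, we have
$M_{\downarrow H}\cong M_0\oplus\proj$ with $M_0$ indecomposable and
$(M_0)_{\downarrow Q}\cong k\oplus\proj$. Being relatively
$Q$-projective but not projective, $M_0$ is a summand of
$k_Q^{\uparrow H}$. So $O_p(H)$ acts trivially on $M_0$. Therefore
$(M_0)_{\downarrow Q}$ has no nonzero projective summand, and
$\dim M_0=1$. Uniqueness follows from the Krull--Schmidt theorem.

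(b) Let $x$ be the $p$-element and $C=C_\Gamma(x)$. As $p$ divides
$|H\cap C|$, the Krull--Schmidt theorem shows that $\chi_H$ and
$\chi_C$ agree on $H\cap C$. But $\chi_C$ is trivial on the perfect
group $L\subseteq C$.

(c) The nonprojective indecomposable summand of $M$ has dimension prime
to $p$, hence vertex $P$, and $\chi_H$ is its Green correspondent.
An extension of $\chi_H$ to $\Gamma$ has the same Green correspondent.
\end{proof}

\section{Groups of Lie Type A}\label{sec:groups}

From now on we assume (a)--(d) of Theorem~\ref{thm:main}. Put
$\Gamma=G/Z$, and let bars denote images in $\Gamma$. The group $Z(G)$
consists of scalars and is cyclic.

Call the cases $n=2$ and $n=p=3$ \emph{small}. In a small case $e=1$
and $p$ is odd, so by (b) and (c) some scalar in $G$ has image of order
$p$ in $\Gamma$. In all other cases, $n\geq4$ or $n=3<p$.

\begin{notation}\label{not:torus}
Let $m=p$ if $p$ is odd and $m=4$ if $p=2$. Let $d$ be the order of $q$
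modulo $m$, let $F=\bF_{q^d}$, and fix $\zeta\in F^\times$ of order $m$.
Then $F=\bfq(\zeta)$ and $|F|\geq4$. Write the natural module as
\[
V=V_1\oplus\dots\oplus V_r\oplus V_0,\qquad
V_1=\dots=V_r=F,\qquad \dim_{\bfq}V_0<d.
\]
By (a) and (d), $r\geq2$. We call $V_1,\dots,V_r$ the \emph{blocks}.
Inside $\GL(V)=\GL(n,q)$, define
\begin{align*}
D&=(F^\times)^r\times\GL(V_0),\\
\whn&=\big((F^\times\rtimes\Gal(F/\bfq))\wr\fS_r\big)\times\GL(V_0),
\qquad N=\whn\cap G.
\end{align*}
Let $A$ be the set of $p$-elements of $D\cap\SL(V)$. For
$1\leq i\leq r$, let $x_i\in D$ act as $\zeta$ on $V_i$ and trivially on
the other summands.
\end{notation}

The group $\GL(V_0)$ has order prime to $p$ if $p$ is odd, and is cyclic
if $p=2$. Hence $A$ is an abelian normal subgroup of $N$. Also
$Z\subseteq N$. Multiplication by $c\in F^\times$ on a block has
determinant equal to the norm of $c$, and the norm maps $F^\times$ onto
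$\bfq^\times$. If $d\geq2$, then $m$ divides $(q^d-1)/(q-1)$, so $\zeta$
has norm $1$ and $x_i\in A$.

The next proposition is a case of a known fact about reductive groups;
see Malle \cite[Section~5]{Mal}, where $d$ is chosen in the same way.
We prove it directly, by the familiar argument with two abelian normal
subgroups (cf.\ Cabanes \cite{Cab}).

\begin{prop}\label{prop:normalizer}
A Sylow $p$-subgroup $S$ of $N$ is a Sylow $p$-subgroup of $G$. Outside
the small cases, $\bar A\neq1$ and $N_\Gamma(\bar S)\subseteq\bar N$.
\end{prop}

\begin{proof}
If $d$ divides $i$, then $q^i-1$ has the same $p$-part as
$(q^d-1)\,i/d$. Otherwise its $p$-part is $1$ for $p$ odd and $2$ for
$p=2$. Comparing orders, we see that $\whn$ has index prime to $p$ in
$\GL(V)$, as in \cite{W,CF}. Since $G$ is normal in $\GL(V)$, the first
assertion follows.

Now exclude the small cases. We use the following observation.
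\begin{itemize}
\item[$(*)$] Given a block $V_i$ and one other block, or two other
blocks if $n\geq4$, some $a\in A$ acts as $\zeta$ on $V_i$ and trivially
on the given other blocks.
\end{itemize}
Indeed, take $a=x_i$ if $d\geq2$. If $d=1$, take $a=x_ix_l^{-1}$, where
$V_l$ is a further block. In particular $\bar A\neq1$.

As $S$ is the only Sylow $p$-subgroup of $SZ$, it suffices to show that
each $g\in N_G(S)$ lies in $\whn$. Both $A$ and $B=gAg^{-1}$ are abelian
normal subgroups of $S$. For $a\in A$ and $b\in B$, the commutator
$a^{-1}bab^{-1}$ lies in $B$ and so commutes with $b$. This says that
\begin{equation}\label{eq:quadratic}
(b^{-1}ab)(bab^{-1})=a^2.
\end{equation}

Suppose that $bV_i\neq V_i$ for some block $V_i$. Then $r\geq p$, so
$n\geq4$. Choose $a$ acting as $\zeta$ on $V_i$ and trivially on $bV_i$
and $b^{-1}V_i$. On $V_i$, equation \eqref{eq:quadratic} reads
$1=\zeta^2$, which is false.

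Thus $b$ acts on each block $V_i$, semilinearly with respect to a field
automorphism of $p$-power order. Suppose that this automorphism is
nontrivial. Then $p$ divides $d$, which forces $p=d=2$. Let $a\in A$
act on $V_i$ as an element $c\in F^\times$ of order $8$, on a second
block as $c^{-1}$, and trivially on the other summands. Now
\eqref{eq:quadratic} gives $c^{2q}=c^2$, which is false because
$q\equiv3\pmod4$.

Hence $B\subseteq D$, and so $B=A$. By $(*)$, the image of $\bfq A$ in
$\End_{\bfq}(V_i)$ is $F$ for each block, and the blocks are pairwise
nonisomorphic simple $\bfq A$-modules. The simple summands of $V_0$ have
smaller dimension. Since $g$ normalizes $A$, it permutes the blocks,
stabilizes $V_0$, and conjugates the field $F$ acting on $V_i$ onto the
field $F$ acting on $gV_i$. That is, $g\in\whn$.
\end{proof}

In the next proof, Case 1 follows \cite[Lemma~3.3]{CMN14}, and the count
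of Jordan blocks in Case 2 is the argument of
\cite[Lemma~2.2]{CGMN}.

\begin{prop}\label{prop:free}
Outside situation \textup{(i)} of Theorem~\ref{thm:main}, we have
$T(\Gamma)=\bZ\oplus K(\Gamma)$, with $\bZ$ generated by $[\Omega(k)]$.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:free}.

\smallskip
\noindent\emph{Case 1: $p$ does not divide $\gcd(n,|Z|)$.}
If $e\geq2$, then $p$ is odd and $\langle\bar x_1,\bar x_2\rangle$ has
rank $2$. If $e=1$, the diagonal matrices in $\SL(V)$ of order dividing
$p$ form a group of rank $n-1$ that meets $Z$ trivially. When $n=2$ we
adjoin to its image a central element of $\Gamma$ of order $p$. This
gives the required bounds on the $p$-rank.

Let $E$ be a $p$-subgroup of $G$ with $\bar E$ elementary abelian, and
let $C$ be the group of scalar $p$-elements of $\GL(V)$. Then
$E\subseteq E_1C$ with $E_1$ elementary abelian. Indeed, if $p\nmid|Z|$
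take $E_1=E$, and if $p\nmid n$ then $EC=E_1\times C$ with
$E_1=EC\cap\SL(V)$. Every nontrivial simple $\bfq E_1$-module is a copy
of $\bF_{q^e}$ on which $E_1$ acts by roots of unity. By Maschke's
theorem, $E_1$ is conjugate in $\GL(V)$ into a fixed block diagonal
torus $Y=(\bF_{q^e}^\times)^{\lfloor n/e\rfloor}$. So is $E$, because
$C\subseteq Y$. As $\det Y=\bfq^\times$, the conjugating element can be
chosen in $\SL(V)$. Thus condition (1) holds, with the image of
$Y\cap G$ as the abelian subgroup.

\smallskip
In the remaining cases $p$ divides both $n$ and $|Z|$, so $e=1$. We
prove condition (2), which includes the bound on the $p$-rank. Suppose
that $\bar E\subseteq\bar S$ is a maximal elementary abelian subgroup of
$\Gamma$ of rank at most $2$. It contains every element of order $p$
that centralizes it. So for any $\bar z\in Z(\bar S)$ of order $p$, we
can write $\bar E=\langle\bar z,\bar x\rangle$ with $x\in S$.

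\smallskip
\noindent\emph{Case 2: $n\geq2p$ and $n\neq4$.}
Let $U$ be the subgroup of elements of order dividing $p$ in $\bar A$.
If $d=1$, then $A$ has rank $n-1$, so $U$ has rank at least $n-2$. If
$d=2$, then $p=2$, and $\langle x_1,\dots,x_r\rangle\cong(\bZ/4\bZ)^r$
meets $Z$ in the group generated by the square $(x_1\cdots x_r)^2=-1$.
So $U$ has rank at least $r=n/2$. Either way, $U$ is a normal subgroup
of $\bar S$ of rank greater than $p$.

Choose $\bar z\in U\cap Z(\bar S)$. Since $\bar x^p=1$, the action of
$\bar x$ on $U$ has at least two Jordan blocks. So $C_U(\bar x)$ has
rank at least $2$. It centralizes $\bar E$, and therefore equals
$\bar E$. Thus $\bar E$ is a proper subgroup of $U$, a contradiction.

\smallskip
\noindent\emph{Case 3: $n=p$.}
Here $p\geq3$, and $Z(G)_p\not\subseteq Z$ by (c) and the exclusion of
(i). Choose $z\in Z(G)_p$ such that $z^p$ generates the Sylow
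$p$-subgroup of $Z$. Multiplying $x$ by a power of $z$, we may assume
that $x^p=1$. In a suitable basis, $x$ then lies in the group $R$ of all
diagonal matrices of order dividing $p$. Since $\det z$ is a nontrivial
$p$-element, $R\subseteq G$. The image of $\langle z\rangle R$ is
elementary abelian of rank $p$ and contains $\bar E$, a contradiction.

\smallskip
\noindent\emph{Case 4: $n=4$ and $p=2$.}
The group $S$ permutes the summands of a decomposition $V=W\oplus W'$
into planes. This is clear if $d=2$. If $d=1$, it holds because a
$2$-subgroup of $\fS_4$ preserves a partition into two pairs. Since
$-1\in Z$, we may take $z=1_W\oplus(-1_{W'})$. The square of $x$ is a
scalar $\lambda$. It suffices to find an involution $u\in\SL(V)$ such
that $\bar u$ centralizes $\bar E$ and is not in $\bar E$.

If $x$ interchanges $W$ and $W'$, take $u=\diag(1,-1,1,-1)$ in a basis
$w_1,w_2,xw_1,xw_2$ with $w_1,w_2\in W$. If $x$ is scalar on one plane,
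say $W$, then $\lambda$ is a square; take the same matrix in a basis
made of eigenbases for $x$ on $W$ and on $W'$. In both situations $u$
commutes with $x$ and $z$ and is not scalar on $W$, whereas every
element of $\langle x,z\rangle Z$ that stabilizes $W$ is scalar on $W$.

Otherwise $x$ acts on both planes with minimal polynomial
$X^2-\lambda$, so there is an isomorphism $\varphi:W\to W'$ commuting
with $x$. Let $u$ act as $\varphi$ on $W$ and as $\varphi^{-1}$ on $W'$.
Then $ux=xu$ and $uz=-zu$, and $\bar u\notin\bar E$ because $u$ does not
stabilize $W$.
\end{proof}

\section{Modules with Trivial Sylow Restriction}\label{sec:kernel}

We come to the central argument. Special linear groups over $F$, and
the element $\diag(\zeta,\zeta,\zeta^{-2},1,\dots,1)$, are used for
particular cases in \cite[Propositions~5.1 and~6.1]{CMN16}. Applied to
pairs of blocks they work in general, and they leave only a
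factorization into two elements to be made.

\begin{thm}\label{thm:kernel}
If $(n,q,p)\neq(4,2,3)$, then $K(\Gamma)=X(\Gamma)$.
\end{thm}

\begin{proof}
Let $M$ have trivial Sylow restriction. In a small case,
Lemma~\ref{lem:method}(a) applies with $H=\Gamma$ and we are done.
Otherwise take $H=\bar N$, as Proposition~\ref{prop:normalizer} allows,
and let $\chi:N\to k^\times$ be the inflation of $\chi_H$. By
Lemma~\ref{lem:method}(b),
\begin{itemize}
\item[$(\dagger)$] $\chi$ is trivial on $N\cap L$ whenever
$L\subseteq G$ is perfect and centralizes a nonscalar element of $A$.
\end{itemize}

\smallskip
\noindent\emph{Step 1: $\chi$ is trivial on the group $N_1$ of monomial
matrices in $\SL(r,F)$.}
Here $\SL(r,F)$ acts on $V_1\oplus\dots\oplus V_r$ and fixes $V_0$
pointwise. For distinct blocks $V_i$ and $V_j$, let $L_{ij}$ be its
subgroup $\SL(2,F)$ acting on $V_i\oplus V_j$. This group is perfect
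because $|F|\geq4$. If $d\geq2$, it centralizes $x_ix_j\in A$, which is
not a scalar since $\zeta\notin\bfq$. If $d=1$, it centralizes
$x_ix_jx_l^{-2}\in A$, where $V_l$ is a third block. This element is not
a scalar, since either $n\geq4$ or $\zeta^3\neq1$. The monomial matrices
in the groups $L_{ij}$ generate $N_1$, so the claim follows from
$(\dagger)$.

\smallskip
\noindent\emph{Step 2: $\chi$ is trivial on $N\cap\SL(V)$.}
If $d=1$ this group is $N_1$. Suppose that $d\geq2$, and let
$g\in N\cap\SL(V)$. The group $N_1$ induces every permutation of the
blocks and contains $\diag(c,c^{-1},1,\dots,1)$ for all $c\in F^\times$.
After multiplying $g$ by an element of $N_1$, we may therefore assume
that $g$ stabilizes $V_1$ and has determinant $1$ on it.

For $i=1,2$, let $L_i\cong\SL(n-d,q)$ be the special linear group of
the sum of all the summands other than $V_i$, including $V_0$. It acts
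trivially on $V_i$ and centralizes the nonscalar element $x_i\in A$.
Let $h$ agree with $g$ on $V_1$ and act trivially on the other summands.
Then
\[
h\in N\cap L_2\qquad\text{and}\qquad h^{-1}g\in N\cap L_1.
\]
So $(\dagger)$ gives $\chi(g)=1$, provided that $\SL(n-d,q)$ is perfect.
Since $n-d\geq d\geq2$, this can fail only if $n=4$, $d=2$ and
$q\leq3$. If $q=2$, then $p=3$, which is the excluded case. If $q=3$,
then $p=2$ and $|\whn|=2^9$, so $\chi$ is trivial anyway.

\smallskip
\noindent\emph{Step 3: $\chi_H$ extends to $\Gamma$.}
We have $G=N\cdot\SL(V)$ because $\det D=\bfq^\times$. By Step 2, $\chi$
extends to a homomorphism $G\to k^\times$. The extension is trivial on
$Z$, because $Z\subseteq N$. Now Lemma~\ref{lem:method}(c) gives
$[M]\in X(\Gamma)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Outside situations (i) and (ii), Proposition~\ref{prop:free} and
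Theorem~\ref{thm:kernel} give
\[
T(\Gamma)=\bZ\oplus K(\Gamma)=\bZ\oplus X(\Gamma),
\]
with $\bZ$ generated by $[\Omega(k)]$. The formulas in (i) and (ii) are
Propositions~\ref{prop:np} and~\ref{prop:a8} below. \qed

\section{Type $A_{p-1}$ in Characteristic $p\geq5$}\label{sec:np}

In situation (i) there are elementary abelian subgroups of $\Gamma$
whose preimages in $G$ are not abelian. These are missed in the proof of
\cite[Corollary~4.7]{CMN16}. To measure their effect we quote one more
result \cite[Corollary~2.5 and Theorem~3.1]{CMN06}: \emph{the group
$T(\Gamma)$ is finitely generated, and if $\Gamma$ has $p$-rank at least
$3$, then its torsion free rank is $n_\Gamma+1$, where $n_\Gamma$ counts
the conjugacy classes of maximal elementary abelian subgroups of rank
$2$.}

\begin{prop}\label{prop:np}
In situation \textup{(i)}, $T(\Gamma)\cong\bZ^c\oplus X(\Gamma)$ with
$c$ as in Theorem~\ref{thm:main}.
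\end{prop}

\begin{proof}
The diagonal matrices of determinant one have an image of $p$-rank at
least $p-2\geq3$. By Theorem~\ref{thm:pgroups}, $T(\bar S)$ is torsion
free, so the torsion subgroup of $T(\Gamma)$ is $K(\Gamma)=X(\Gamma)$.
It remains to find $n_\Gamma$. Factoring out a central $p'$-subgroup
does not change it, so we may assume that $Z=Z(G)$. Then
$\Gamma=\PSL(p,q)$ if $p$ divides $|\GL(p,q):G|$, and $\Gamma=\PGL(p,q)$
otherwise.

Let $\bar E=\langle\bar x,\bar y\rangle\subseteq\Gamma$ be elementary
abelian of rank $2$, with $x,y\in\GL(V)$. As $\PSL(p,q)$ has index $p$
in $\PGL(p,q)$, we may choose the generators so that $\det x=1$.

Suppose that $x$ and $y$ commute. The scalar $x^p$ is a $p$th power in
$\bfq$, for otherwise $x$ would act irreducibly and have cyclic
centralizer. The same holds for $y^p$. So $x$ and $y$ are simultaneously
diagonalizable, and $\bar E$ is not maximal.

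Suppose that they do not commute. Replacing $y$ by a power, we have
$xy=\omega yx$, where $\omega\in\bfq^\times$ is a fixed element of order
$p$. The $p^2$ elements $x^iy^j$, $0\leq i,j<p$, are eigenvectors for
distinct characters of $\bar E$ on $\End_{\bfq}(V)$. Hence every
eigenvector is a multiple of one of them. So $\bar E$ is its own
centralizer in $\PGL(p,q)$, and it is maximal.

The eigenvalues of $x$ are permuted by multiplication by $\omega$ and
have product $1$, so they are the powers of $\omega$. Let $v\neq0$ be
fixed by $x$. The basis $v,yv,\dots,y^{p-1}v$ shows that the pair
$(x,y)$ is determined up to conjugacy by the scalar
$\lambda=y^p=\det y$, and that every $\lambda\in\bfq^\times$ occurs in
$\GL(V)$. Replacing $(x,y)$ by $(x^i,\mu y^j)$, with $ij\equiv1\pmod p$
and $\mu\in\bfq^\times$, changes $\lambda$ to $\mu^p\lambda^j$. Hence
$\PGL(p,q)$ has two classes of such subgroups, and just one of them,
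given by $\lambda=1$, lies in $\PSL(p,q)$. This gives $c=3$ for
$\PGL(p,q)$.

If $\bar E\subseteq\PSL(p,q)$, then all pairs of generators of $\bar E$
with commutator $\omega$ lift to pairs of determinant one, and so are
conjugate in $\PGL(p,q)$. The normalizer of $\bar E$ in $\PGL(p,q)$ thus
has quotient $\SL(2,p)$ by $\bar E$. As $\SL(2,p)$ is perfect, this
normalizer lies in $\PSL(p,q)$. The class of $\bar E$ therefore splits
into $p$ classes of $\PSL(p,q)$, and $c=p+1$.
\end{proof}

\section{The Group $\SL(4,2)$ in Characteristic 3}\label{sec:a8}

\begin{prop}\label{prop:a8}
If $(n,q,p)=(4,2,3)$, then $X(\Gamma)$ is trivial and
$T(\Gamma)\cong\bZ\oplus\bZ/2\bZ$.
\end{prop}

\begin{proof}
Here $\Gamma=\SL(4,2)\cong A_8$ is perfect. By
Proposition~\ref{prop:free}, we must show that $|K(\Gamma)|=2$. We have
$N\cong\fS_3\wr\fS_2$. Step 1 of the proof of Theorem~\ref{thm:kernel}
remains valid and shows that $\chi$ is trivial on the element that
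interchanges the two blocks. This leaves two possibilities for $\chi$,
so $|K(\Gamma)|\leq2$ by Lemma~\ref{lem:method}(c).

For $j=2,3$, let $M_j$ be the permutation module of $A_8$ on the
$j$-element subsets of $\{1,\dots,8\}$. The dimensions $28$ and $56$ are
prime to $3$, so $M_j=k\oplus M_j^0$, where $M_j^0$ is the augmentation
submodule. Let $\theta$ be the composite of the incidence maps
$M_2\to M_3\to M_2$. In characteristic $3$, it sends a pair to the sum
of the twelve pairs that meet it in one point. If $J$ is the all-ones
matrix, then counting gives
\[
\theta^2=12+6\theta+4(J-1-\theta)=J-1-\theta.
\]
As $J$ vanishes on $M_2^0$, the map $\theta$ is invertible there. So
$M_2^0$ is a summand of $M_3^0$, and $M_3\cong M_2\oplus M$ for a module
$M$ of dimension $28$. The fixed spaces of $M_2$ and $M_3$ both have
dimension one, so $M$ has no trivial summand.

Let $P=\langle(1\,2\,3),(4\,5\,6)\rangle$, a Sylow $3$-subgroup of
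$A_8$. A subgroup of $P$ generated by a $3$-cycle fixes $11$ triples and
$10$ pairs. Every other nontrivial subgroup fixes $2$ triples and $1$
pair. A finite $P$-set is determined by the numbers of fixed points of
the subgroups of $P$. So the $P$-set of triples is isomorphic to the
disjoint union of the $P$-set of pairs, one point and three regular
orbits. Hence $M_{\downarrow P}\cong k\oplus(kP)^3$, and $[M]$ is a
nonzero element of $K(\Gamma)$.
\end{proof}

\end{document}
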